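\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lp}{{\underline p}}
\newcommand{\up}{{\overline p}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\title{A stable time discretization and global weak solutions for
two-phase flow of power-law fluids with different densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global weak solutions are constructed for the Abels--Garcke--Gr\"un model of two
incompressible power-law fluids with arbitrary positive densities. The result holds for all
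exponents $p>2d/(d+2)$, for singular and for quartic free energies, and the exponent may
depend on the phase. The previous theory needs $p>(2d+2)/(d+2)$, a smooth free energy and a
single exponent. The solutions are limits of a variant of the energy stable time
discretization of Garcke, Hinze and Kahle. For $p>d$ the same discretization yields varifold
solutions of the sharp interface problem with surface tension in which the viscous stress
involves no Young measure.
\end{abstract}

\section*{Introduction}
The subject of this paper is the flow of two incompressible non-Newtonian fluids with
different densities, described in $(0,\infty)\times\Omega$ by
\begin{align}
\partial_t(\rho v)+\dv\big(v\otimes(\rho v+J)\big)-\dv S(\varphi,Dv)+\nabla\pi
 &=-\varphi\nabla\mu+\tfrac12Rv,\label{m1}\\
\dv v&=0,\\
\partial_t\varphi+\dv(\varphi v)&=\dv(m\nabla\mu),\\
-\Delta\varphi+F'(\varphi)&=\mu,\label{m4}\\
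(v,\varphi)|_{t=0}&=(v_0,\varphi_0),\\
v=0,\quad \partial_n\varphi=\partial_n\mu&=0\quad\text{on }\partial\Omega,\label{m6}
\end{align}
where $J=-\rho'(\varphi)m\nabla\mu$ and $R=-m\nabla\rho'(\varphi)\cdot\nabla\mu$.
The domain $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded. The unknowns are the velocity $v$,
the pressure $\pi$, the phase field $\varphi$ and the chemical potential $\mu$. The density
$\rho$ and the mobility $m$ are functions of $\varphi$. The stress $S$ is monotone in the
symmetric gradient $Dv$ and grows like $|Dv|^{p(\varphi)-1}$.

If the free energy $F$ confines $\varphi$ to $[-1,1]$, then $\rho$ is taken affine and $R=0$.
This is the model of \cite{AGG} with a power-law stress. For a polynomial $F$ the density has
to be cut off in order to stay positive. Then $R$ is the defect in the mass balance, and
\eqref{m1}--\eqref{m6} is the system of \cite{AB}.

For Newtonian fluids, weak solutions are constructed in \cite{ADG}. For a single power-law
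fluid they exist if $p>2d/(d+2)$, the range in which $W^{1,p}$ embeds compactly into $L^2$.
This is proved in \cite{DRW} by parabolic Lipschitz truncation, and it is extended to two
fluids of equal density in \cite{ADT}. With different densities the time derivative acts on
$\rho v$, while the stress depends on $Dv$, and that truncation does not apply. The best
result known to us is due to Abels and Breit \cite{AB}. It uses $L^\infty$ truncation and
requires a constant exponent $p>(2d+2)/(d+2)$, a smooth free energy and a constant mobility.
It leaves open the lower exponents, which for $d=3$ are $6/5<p\le8/5$, as well as the singular
free energies.

Our main result, Theorem~\ref{thm:main}, settles both questions for every density ratio. It
also allows a variable mobility and different exponents in the two fluids, for instance a
Newtonian drop in a shear thinning liquid.

For the sharp interface problem with surface tension, Abels \cite{Ab} obtains measure-valued
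varifold solutions for equal densities and exponents. In these solutions the stress is
averaged against a Young measure. The planar shear thickening case goes back to Plotnikov
\cite{Pl}. Theorem~\ref{thm:sharp} gives periodic varifold solutions without a Young measure
for arbitrary densities and exponents above $d$. We know of no earlier result of this kind for
a nonlinear stress and $d=3$.

Both constructions rest on an idea of Garcke, Hinze and Kahle \cite{GHK}. They average the
conservative and the convective form of the inertia and let the density lag by one step. The
discrete inertia is then linear and energy stable, however the density is updated. For us this
makes every time step a monotone problem, and one momentum step serves a singular energy, a
cut-off density and a sharp interface. To pass to the limit in the stress we freeze density
and exponent by a blow-up, in the manner of \cite{FM92}. What remains is a linear relation
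between strain and stress, which we need only in $L^q$ with $q$ close to $1$. The use of
Fourier multipliers on equi-integrable truncations goes back to \cite{FM99}; see
\cite{MM,LSS} for related arguments.

Section~\ref{sec:scheme} contains the weak formulation and the scheme, and
Section~\ref{sec:energy} its solvability and energy inequalities. The compactness theorem for
the stress is proved in Section~\ref{sec:stress}. It is applied to the diffuse interface model
in Section~\ref{sec:limit} and to the sharp interface model in Section~\ref{sec:sharp}.

\section*{Notation and assumptions}
We write $(\cdot,\cdot)$ for the integral of a product over $\Omega$, $\|\cdot\|$ for the norm
of $L^2(\Omega)$, $\bar\psi$ for the mean value of $\psi$, and $s'=s/(s-1)$. We use
$(\nabla w)_{il}=\partial_lw_i$ and take the divergence of a matrix row by row. The closures
of the solenoidal fields of $C_c^\infty(\Omega)^d$ in $L^2$, $W^{1,s}$ and $H^3$ are called
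$H$, $V_s$ and $Y$. Throughout, $T<\infty$ is arbitrary, $I=(0,T)$ and $Q=I\times\Omega$.
The backward difference quotient in time is $\partial^hf=(f-f(\cdot-h))/h$. An equation holds
\emph{modulo gradients} if it holds for all smooth solenoidal test fields whose support is
compact in the set where its terms are defined. We set
\[
a(j,v,w)=\tfrac12\big((j\cdot\nabla)v,w\big)-\tfrac12\big((j\cdot\nabla)w,v\big).
\]
The phase field takes values in a closed set $\Lambda\subset\R$. Our hypotheses are as follows.
\begin{enumerate}[label=A\arabic*]
\item\label{A1} The functions $\rho,m,p$ are continuous on $\Lambda$. Both $\rho$ and $m$ lie
between positive constants, and $\frac{2d}{d+2}<\lp\le p\le\up<\infty$.
\item\label{A2} $S:\Lambda\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is
continuous, $S(s,0)=0$, and with $c,C>0$
\begin{gather*}
(S(s,X)-S(s,X')):(X-X')\ge0,\\
S(s,X):X\ge c|X|^{p(s)}-C,\qquad |S(s,X)|\le C(1+|X|)^{p(s)-1}.
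\end{gather*}
\item\label{A3} $F=F_++F_-$ is bounded below, $F_+$ is convex, and $F_-\in C^2$ is concave
with bounded second derivative. Moreover, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda=[-1,1]$, $\rho$ is affine, $F_+$ is continuous on $\Lambda$, and $\Omega$ is
Lipschitz.
\item $\Lambda=\R$, $\rho\in C^2$ has bounded derivatives, $F_+\in C^2$ with
$F_+''(s)\le C(1+s^2)$, and $\Omega$ is of class $C^2$.
\end{enumerate}
\item\label{A4} $v_0\in H$ and
$\varphi_0\in\mathcal K:=\{\psi\in H^1(\Omega):\psi\in\Lambda\text{ a.e.}\}$, and
$\bar\varphi_0$ is an interior point of $\Lambda$.
\end{enumerate}
We abbreviate
\[
\mathcal F(\psi)=\int_\Omega\tfrac12|\nabla\psi|^2+F(\psi),\qquad
r=\max(\up,4),\qquad \ell=\tfrac{d+2}{d}\,\lp>2,\qquad q_0=\min(\lp,\up')>1 .
\]

\begin{remark}
The stress $S=2\eta(\varphi)(\delta+|Dv|^2)^{(p(\varphi)-2)/2}Dv$, $\delta\ge0$, satisfies
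\ref{A2} if $\eta$ is continuous and lies between positive constants. Case (a) contains the
logarithmic and the double-obstacle free energy, and case (b) contains
$F(s)=\frac14(1-s^2)^2$.
\end{remark}

\section{The time discrete setting}\label{sec:scheme}
For small $p$ the product $((\rho v+J)\cdot\nabla)v$ need not be integrable, so we use the
conservative form of the momentum equation. Equation \eqref{m4} is written as a variational
inequality, which also covers the obstacle.

\begin{definition}\label{def:weak}
A triple $(v,\varphi,\mu)$ is a weak solution of \eqref{m1}--\eqref{m6} if for every $T$
\begin{gather*}
v\in L^\infty(I;H)\cap L^{\lp}(I;V_{\lp}),\qquad |Dv|^{p(\varphi)},\ Rv\in L^1(Q),\qquad
\varphi v\in L^2(Q),\\
\varphi\in L^\infty(I;H^1)\cap H^1(I;(H^1)^*),\qquad \mu\in L^2(I;H^1),
\end{gather*}
if $\varphi(0)=\varphi_0$ and $\varphi(t)\in\mathcal K$, if
\begin{multline}\label{w1}
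\int_0^\infty(\rho v,\partial_tw)+\big(v\otimes(\rho v+J)-S(\varphi,Dv),\nabla w\big)
+\big(\tfrac12Rv-\varphi\nabla\mu,w\big)\,dt\\=-(\rho(\varphi_0)v_0,w(0))
\end{multline}
for all solenoidal $w\in C_c^\infty([0,\infty)\times\Omega)^d$, and if for almost all $t$, all
$\Phi\in H^1(\Omega)$ and all $\Psi\in\mathcal K$
\begin{gather}
\langle\partial_t\varphi,\Phi\rangle+(m\nabla\mu-\varphi v,\nabla\Phi)=0,\label{w2}\\
(\nabla\varphi,\nabla(\Psi-\varphi))+(F_+(\Psi)-F_+(\varphi),1)
\ge(\mu-F_-'(\varphi),\Psi-\varphi).\label{w3}
\end{gather}
\end{definition}

Let $\tau>0$, $t_k=k\tau$, $\rho^k=\rho(\varphi^k)$ and $m^k=m(\varphi^k)$. Following
\cite{GHK}, we discretize the inertia with a known flux $j^k\in L^2(\Omega)^d$ by
\[
\mathcal I^k(v,w)=\frac1{2\tau}\big((\rho^k+\rho^{k-1})v-2\rho^{k-1}v^k,w\big)+a(j^k,v,w),
\qquad v,w\in V_r.
\]
This is well defined because $V_r\subset L^\infty\cap H^1$. Whatever the densities and the
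flux are,
\begin{equation}\label{kin}
2\tau\,\mathcal I^k(v,v)=\int_\Omega\rho^k|v|^2+\rho^{k-1}|v-v^k|^2-\rho^{k-1}|v^k|^2 .
\end{equation}
We also put $S^k(X)=S(\varphi^k,X)+\tau|X|^{r-2}X$.

\bigskip\noindent\textbf{Time stepping}\\
\textit{Start.} Set $v^0=v_0$, $j^0=0$, $R^0=0$ and $\varphi^{-1}=\varphi^0$. In case (a) take
$\varphi^0=\varphi_0$. In case (b) take $\varphi^0\in W^{2,6}(\Omega)$ converging to
$\varphi_0$ in $H^1$ as $\tau\to0$, so slowly that $\tau\|\varphi^0\|_{W^{2,6}}^2$ stays
bounded.

\medskip\noindent\textit{Step $k\ge0$.} Find
$(v^{k+1},\varphi^{k+1},\mu^{k+1})\in V_r\times\mathcal K\times H^1(\Omega)$ with\begin{gather}
\mathcal I^k(v^{k+1},w)+(S^k(Dv^{k+1}),Dw)+(\varphi^k\nabla\mu^{k+1},w)=0,\label{s1}\\
\tfrac1\tau(\varphi^{k+1}-\varphi^k,\Phi)
+(m^k\nabla\mu^{k+1}-\varphi^kv^{k+1},\nabla\Phi)=0,\label{s2}\\
\begin{aligned}
(\nabla\varphi^{k+1},\nabla(\Psi-\varphi^{k+1}))&+(F_+(\Psi)-F_+(\varphi^{k+1}),1)\\
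&\ge(\mu^{k+1}-F_-'(\varphi^k),\Psi-\varphi^{k+1})
\end{aligned}\label{s3}
\end{gather}
for all $(w,\Phi,\Psi)\in V_r\times H^1(\Omega)\times\mathcal K$. Then set
\begin{align*}
\beta^{k+1}&=\int_0^1\rho'\big(\varphi^k+s(\varphi^{k+1}-\varphi^k)\big)\,ds,\qquad
j^{k+1}=\rho^kv^{k+1}-\beta^{k+1}m^k\nabla\mu^{k+1},\\
R^{k+1}&=(\rho'(\varphi^k)-\beta^{k+1})\,v^{k+1}\cdot\nabla\varphi^k
-m^k\nabla\beta^{k+1}\cdot\nabla\mu^{k+1}.
\end{align*}
In case (a), $\beta^k$ is constant and $R^k=0$.

\begin{remark}
The inertia, the coupling terms and the splitting of $F$ are those of \cite{GHK}. Symmetrized
forms of the inertia occur earlier in \cite{GQ}. We have added the term $\tau|Dv|^{r-2}Dv$,
which places the velocity in $V_r$. We have also replaced the flux $\rho^kv^k+J^k$ of
\cite{GHK} by the one that carries $\rho^{k-1}$ to $\rho^k$, as is done in \cite{ABLV}. This
gives the exact conservative form \eqref{cons} below.
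\end{remark}

\section{Discrete solutions and energy inequalities}\label{sec:energy}

\begin{theorem}\label{thm:disc}
For every $\tau>0$ and $k\ge0$, problem \eqref{s1}--\eqref{s3} has a solution. In case (b),
\begin{equation}\label{reg}
\|\varphi^{k+1}\|_{W^{2,6}}\le C\big(1+\|\mu^{k+1}\|_{H^1}+\|\varphi^k\|_{H^1}
+\|\varphi^{k+1}\|_{H^1}\big).
\end{equation}
For all $v,w\in V_r$,
\begin{equation}\label{cons}
\mathcal I^k(v,w)=\tfrac1\tau(\rho^kv-\rho^{k-1}v^k,w)-(v\otimes j^k,\nabla w)
-\tfrac12(R^kv,w).
\end{equation}
\end{theorem}

\begin{proof}
By induction, $\varphi^k\in L^\infty$ and $\bar\varphi^k=\bar\varphi^0$. We first solve
\eqref{s2}--\eqref{s3} with a given $v\in H$ in place of $v^{k+1}$. For $\psi\in\mathcal K$
let $\mu[\psi]$ be the mean free function that satisfies \eqref{s2}, with
$\varphi^{k+1}=\psi$, for all mean free $\Phi$. The convex functional
\[
\mathcal G(\psi)=\int_\Omega\tfrac\tau2m^k|\nabla\mu[\psi]|^2+\tfrac12|\nabla\psi|^2
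+F_+(\psi)+F_-'(\varphi^k)\psi
\]
has a minimizer on $\{\psi\in\mathcal K:\bar\psi=c\}$ for each $c\in\Lambda$. The minimal
value is finite and convex in $c$, so it has a subgradient $\lambda|\Omega|$ at the interior
point $c=\bar\varphi^k$. The minimizer $\varphi$ for this $c$ therefore minimizes
$\mathcal G(\psi)-\lambda(\psi,1)$ on $\mathcal K$. The first term of $\mathcal G$ has the
derivative $-\mu[\psi]$. Hence $\varphi$ and $\mu=\mu[\varphi]+\lambda$ solve
\eqref{s2}--\eqref{s3}.

Let $\tilde v,\tilde\varphi,\tilde\mu$ be the differences of two such triples. Inequality
\eqref{s3} gives $(\tilde\mu,\tilde\varphi)\ge\|\nabla\tilde\varphi\|^2$, and \eqref{s2} with
$\Phi=\tilde\mu$ then gives
\[
(\varphi^k\nabla\tilde\mu,\tilde v)\ge\tfrac1\tau\|\nabla\tilde\varphi\|^2
+(m^k\nabla\tilde\mu,\nabla\tilde\mu).
\]
Thus $v\mapsto\varphi^k\nabla\mu$ is single valued, monotone and Lipschitz continuous from $H$
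to $L^2$. Since $a(j^k,\cdot,\cdot)$ is skew, the left side of \eqref{s1} is a continuous,
monotone and, by Korn's inequality, coercive operator $V_r\to V_r^*$. The Browder--Minty
theorem provides $v^{k+1}$.

In case (b), \eqref{s3} is the Neumann problem
$-\Delta\varphi+F_+'(\varphi)=f:=\mu-F_-'(\varphi^k)$. As $F_+'(\varphi)\in L^2$, we have
$\varphi\in H^2\subset L^\infty$. Testing with $F_+'(\varphi)^5$ gives
$\|F_+'(\varphi)\|_{L^6}\le\|f\|_{L^6}$, and elliptic regularity gives \eqref{reg}.

For $k\ge1$ we test the previous instance of \eqref{s2} with $\beta^k\Phi$ and use
$\beta^k(\varphi^k-\varphi^{k-1})=\rho^k-\rho^{k-1}$. The result is
\begin{equation}\label{mass}
\tfrac1\tau(\rho^k-\rho^{k-1},\Phi)=(j^k,\nabla\Phi)+(R^k,\Phi),\qquad\Phi\in H^1(\Omega),
\end{equation}
which is trivially true for $k=0$ as well. Inserting \eqref{mass} with $\Phi=v\cdot w$ into
$a(j^k,v,w)=\frac12(j^k,\nabla(v\cdot w))-(v\otimes j^k,\nabla w)$ proves \eqref{cons}.
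\end{proof}

\begin{theorem}\label{thm:energy}
Let $E^k=\frac12(\rho^{k-1}v^k,v^k)+\mathcal F(\varphi^k)$ and
\[
\mathcal D^{k+1}=\tfrac12\|\nabla(\varphi^{k+1}-\varphi^k)\|^2
+\tau(m^k\nabla\mu^{k+1},\nabla\mu^{k+1}).
\]
Then
\begin{align}
\mathcal F(\varphi^{k+1})+\mathcal D^{k+1}
&\le\mathcal F(\varphi^k)+\tau(\varphi^kv^{k+1},\nabla\mu^{k+1}),\label{e1}\\
E^{k+1}+\mathcal D^{k+1}+\tau(S^k(Dv^{k+1}),Dv^{k+1})&\le E^k.\label{e2}
\end{align}
\end{theorem}

\begin{proof}
The argument is that of \cite{GHK}. The choice $\Psi=\varphi^k$ in \eqref{s3} and the
concavity of $F_-$ give
\[
(\mu^{k+1},\varphi^{k+1}-\varphi^k)\ge\mathcal F(\varphi^{k+1})-\mathcal F(\varphi^k)
+\tfrac12\|\nabla(\varphi^{k+1}-\varphi^k)\|^2 .
\]
With $\Phi=\tau\mu^{k+1}$ in \eqref{s2} this is \eqref{e1}. Adding \eqref{s1} with
$w=\tau v^{k+1}$ and using \eqref{kin} gives \eqref{e2}.
\end{proof}

\section{The identification of the viscous stress}\label{sec:stress}
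Only \ref{A1} and \ref{A2} are used in this section.

\subsection{Compensated compactness for constant coefficients}
Let $\|\cdot\|_s$ be the norm of $L^s(\R^{1+d})$. We call a bounded family in this space
\emph{$s$-tame} if for every $\eta>0$ there is $C_\eta$ such that each member splits as
$Z=Z_1+Z_2$ with $\|Z_1\|_{2s}\le C_\eta$ and $\|Z_2\|_s\le\eta$. We need three properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If the $Z_n$ have a common bounded support and $|Z_n|^{s_0}$ is uniformly
integrable, then $(Z_n)$ is $s$-tame for $1<s\le s_0$. This follows by truncation.
\item\label{T2} Tameness is preserved by sums and by families of linear operators that are
uniformly bounded on $L^s$ and on $L^{2s}$.
\item\label{T3} If $q\le s$, then $\|Z\|_s\to0$ uniformly in an $s$-tame family as
$\|Z\|_q\to0$. Indeed, treating $\{|Z|\le1\}$ and $\{|Z|>1\}$ separately gives
$\|Z\|_s\le\|Z\|_q^{q/s}+C_\eta\|Z\|_q^{q/(2s)}+\eta$.
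\end{enumerate}

For $\nu,h>0$ let $M=M_{\nu,h}=-\nu\Delta(\partial^h-\nu\Delta)^{-1}$. This is the Fourier
multiplier on $\R^{1+d}$ with symbol
\[
\frac{\nu|\xi|^2}{\nu|\xi|^2+\gamma},\qquad \gamma=\frac{1-e^{-i\omega h}}{h}.
\]
The implicit Euler method has maximal regularity \cite[Thm.~3.1]{KLL}: if $1<s<\infty$,
$u^0=0$ and $(u^k-u^{k-1})/\delta-\Delta u^k=f^k$ in $\R^d$, then
$\sum_k\|\Delta u^k\|_{L^s}^s\le C\sum_k\|f^k\|_{L^s}^s$ with $C$ independent of $\delta$.
We apply this with $\delta=\nu h$ on each grid $t+h\mathbb Z$ and integrate over $t\in(0,h)$.
It follows that $M$ and its adjoint $M^*$ are bounded on $L^s$, uniformly in $\nu$ and $h$.

Since $\operatorname{Re}\gamma\ge0$, the real part of the symbol lies in $[0,1]$. Hence
\begin{equation}\label{pos}
\int MZ:Z\ge0,\qquad\int(1-M)Z:Z\ge0\qquad\text{for }Z\in L^2 .
\end{equation}
Let $\Theta Z=Z(\cdot-h)$ and $W=M^*-\Theta(1-M^*)$. Because
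$\gamma=-e^{-i\omega h}\overline\gamma$, the symbol of $W$ is
$(\nu|\xi|^2+\gamma)/(\nu|\xi|^2+\overline\gamma)$. Therefore $M^*=WM$ and
$1-M^*=-\Theta^{-1}W(1-M)$. For $1<q<\infty$ this gives, uniformly in $\nu$ and $h$,
\begin{equation}\label{adj}
\|M^*Z\|_q\le C\|MZ\|_q,\qquad\|(1-M^*)Z\|_q\le C\|(1-M)Z\|_q .
\end{equation}

In the next two lemmas, $1<p_*<\infty$ and $1<q\le\min(p_*,p_*')$ are constants.

\begin{lemma}\label{lem:abstract}
Let $(\sA_n)$ be $s$-tame for $1<s\le p_*$, let $(\sB_n)$ be $s$-tame for $1<s\le p_*'$, and
let $h_n>0$. Suppose that for every $\nu>0$, with $M=M_{\nu,h_n}$,
\[
e_n:=\nu(1-M)\sA_n+M\sB_n\to0\quad\text{in }L^q .
\]
Then $\limsup_n\int\sA_n:\sB_n\le0$.
\end{lemma}

\begin{proof}
Let $p_*\le2$. For fixed $\nu$ the sequence $(e_n)$ is $p_*$-tame, so $e_n\to0$ in $L^{p_*}$
by \ref{T3}. We have $\sB_n\in L^2$, and by \eqref{pos}
\[
\int\sA_n:\sB_n=\int\sA_n:M^*\sB_n-\frac1\nu\int M\sB_n:\sB_n+\frac1\nu\int e_n:\sB_n
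\le C\|M^*\sB_n\|_{p_*'}+o(1).
\]
The hypothesis and \eqref{adj} give $\limsup_n\|M^*\sB_n\|_q\le C\nu$. The family
$M^*\sB_n$, indexed by both $n$ and $\nu$, is $p_*'$-tame. So by \ref{T3} the claim follows as
$\nu\to0$.

Let $p_*\ge2$. Now $e_n\to0$ in $L^{p_*'}$ and $\sA_n\in L^2$, and
\begin{align*}
\int\sA_n:\sB_n&=\int(1-M^*)\sA_n:\sB_n-\nu\int\sA_n:(1-M)\sA_n+\int\sA_n:e_n\\
&\le C\|(1-M^*)\sA_n\|_{p_*}+o(1).
\end{align*}
Here $\limsup_n\|(1-M^*)\sA_n\|_q\le C/\nu$, and we conclude in the same way as
$\nu\to\infty$.
\end{proof}

We localize this statement to the cylinder $\mathcal C=(-1,1)\times\{|x|<1\}$.

\begin{lemma}\label{lem:local}
Let $\rho_*>0$ and $0<h_n\to0$. Let $A_n,B_n$ be symmetric matrix fields on $\mathcal C$ with
$|A_n|^{p_*}$ and $|B_n|^{p_*'}$ uniformly integrable. Suppose that $\dv u_n=0$, that $(g_n)$
is bounded in $L^q(\mathcal C)$, that
\begin{equation}\label{small}
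u_n,\quad y_n,\quad Du_n-A_n,\quad Dy_n-\rho_*Du_n,\quad G_n-B_n\ \to\ 0
\quad\text{in }L^q(\mathcal C),
\end{equation}
and that $\partial^{h_n}y_n=\dv G_n+g_n$ modulo gradients. Then
$\limsup_n\int\zeta^2A_n:B_n\le0$ for every $\zeta\in C_c^\infty(\mathcal C)$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Helmholtz projection on $\R^d$ and
$\Pi Z=2D\Delta^{-1}\mathbb P\dv Z$. The operator $\Pi$ is bounded on $L^s$ for $1<s<\infty$,
it is self-adjoint on symmetric fields, and $\Pi Dy=D\mathbb Py$. Let $\chi_n$ be the spatial
multiplier with symbol $\chi(\delta_n\xi)$. Here $\chi$ is smooth and radial, $\chi=0$ for
$|\xi|\le1$, $\chi=1$ for $|\xi|\ge2$, and $\delta_n=\|\zeta u_n\|_q^{1/2}+1/n$. Put
\[
\sA_n=2\rho_*\zeta A_n,\qquad\sB_n=\Pi\chi_n(\zeta B_n).
\]
By \ref{T1} and \ref{T2} these sequences are tame as required in Lemma~\ref{lem:abstract}.
We have
\[
(1-\Pi)D(\zeta u_n)=\nabla^2\Delta^{-1}(\nabla\zeta\cdot u_n),\qquad
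\|(1-\chi_n)D(\zeta u_n)\|_q\le C\delta_n^{-1}\|\zeta u_n\|_q .
\]
Together with \eqref{small} this shows
\begin{equation}\label{proj}
\sA_n-\Pi\chi_n\sA_n\to0,\qquad \sA_n-2\Pi\chi_nD(\zeta y_n)\to0\qquad\text{in }L^q .
\end{equation}

The differential operator $L=\Delta-\nabla\dv=\Delta\mathbb P$ maps test fields to solenoidal
test fields. Hence $\partial^{h_n}Ly_n=L\dv G_n+Lg_n$ near the support of $\zeta$, for large
$n$. We multiply by $\zeta$ and apply the product rule, which in time reads
$\zeta\,\partial^hf=\partial^h(\zeta f)-(\partial^h\zeta)f(\cdot-h)$. On $\R^{1+d}$ we obtain
\[
\partial^{h_n}L(\zeta y_n)-L\dv(\zeta G_n)
=\sum_{|\alpha|\le1}\partial^{h_n}\partial_x^\alpha f_{n,\alpha}
+\sum_{|\alpha|\le2}\partial_x^\alpha\tilde f_{n,\alpha}.
\]
The $f_{n,\alpha}$ are products of $y_n$ with derivatives of $\zeta$, so they tend to zero in
$L^q$. The $\tilde f_{n,\alpha}$ are combinations of $G_n$, $g_n$ and $y_n(\cdot-h_n)$ with
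uniformly bounded coefficients, so they are bounded in $L^q$.

Now apply the multiplier $2\nu\chi_nD\Delta^{-1}(\partial^{h_n}-\nu\Delta)^{-1}$. Since
$(\partial^{h}-\nu\Delta)^{-1}\partial^{h}=1-M$ and
$\nu(\partial^{h}-\nu\Delta)^{-1}=-\Delta^{-1}M$, we get
\begin{multline*}
2\nu(1-M)\Pi\chi_nD(\zeta y_n)+M\Pi\chi_n(\zeta G_n)\\
=2\nu(1-M)\sum_{|\alpha|\le1}\chi_nD\Delta^{-1}\partial_x^\alpha f_{n,\alpha}
-2M\sum_{|\alpha|\le2}\chi_nD\Delta^{-2}\partial_x^\alpha\tilde f_{n,\alpha}.
\end{multline*}
By Mikhlin's theorem and scaling, the operators in the first sum are uniformly bounded on
$L^q$, and those in the second sum have norm $O(\delta_n)$. So the right side tends to zero in
$L^q$. By \eqref{small} and \eqref{proj}, Lemma~\ref{lem:abstract} applies and gives
$\limsup_n\int\sA_n:\sB_n\le0$. By \ref{T3}, the first convergence in \eqref{proj} also holds
in $L^{p_*}$. Therefore
\[
\int\sA_n:\sB_n=\int\Pi\chi_n\sA_n:\zeta B_n=2\rho_*\int\zeta^2A_n:B_n+o(1).\qedhere
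\]
\end{proof}

\subsection{Variable density and variable exponent}

\begin{theorem}\label{thm:stress}
Let $U\subset\R^{1+d}$ be open and bounded, $1<q<q_0$ and $0<\tau_n\to0$. Let
$\varphi_n:U\to\Lambda$ converge to $\varphi$ in measure, and let $\dv v_n=0$. Write
$\rho_n=\rho(\varphi_n)$ and $S_n=S(\varphi_n,Dv_n)$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $f_n:=|\nabla v_n|^{\lp}+|Dv_n|^{p(\varphi_n)}+|g_n|^q$ is bounded in $L^1(U)$;
\item $v_n\to v$, $N_n\to N$ and $K_n:=\nabla(\rho_nv_n)-\rho_n\nabla v_n\to K$ in $L^q(U)$;
\item $\partial^{\tau_n}(\rho_nv_n)=\dv(S_n+N_n)+g_n$ modulo gradients.
\end{enumerate}
Then $S_n\rightharpoonup S(\varphi,Dv)$ in $L^{q_0}(U)$, and
\begin{equation}\label{lsc}
\int_US(\varphi,Dv):Dv\le\liminf_n\int_US_n:Dv_n .
\end{equation}
\end{theorem}

\begin{proof}
By \ref{A2}, $|S_n|^{q_0}\le C(1+f_n)$. It suffices to identify $\widehat S$ along a
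subsequence for which $S_n\rightharpoonup\widehat S$ in $L^{q_0}(U)$ and $f_n$ converges
weakly$^*$ to a measure $\lambda$. With $\rho=\rho(\varphi)$, we have $\rho_nv_n\to\rho v$ in
$L^q(U)$ and $\nabla(\rho v)=\rho\nabla v+K$.

\medskip\noindent\emph{Blow-up.}
For $z=(t_*,x_*)$ let
$\mathcal C_\varepsilon(z)=\{|t-t_*|\le\varepsilon^2,\ |x-x_*|\le\varepsilon\}$. With respect
to these cylinders, almost every $z\in U$ has the following properties. It is an $L^q$
Lebesgue point of $\nabla v$, $\nabla(\rho v)$, $K$, $N$ and $\widehat S$. The function
$\varphi$ is approximately continuous at $z$. The identities $\dv v=0$ and
$\nabla(\rho v)=\rho\nabla v+K$ hold at $z$. Finally,
$\lambda(\mathcal C_\varepsilon(z))=O(\varepsilon^{d+2})$. Fix such a point and set
\[
s_*=\varphi(z),\qquad\rho_*=\rho(s_*),\qquad p_*=p(s_*),\qquad X_*=Dv(z).
\]
Fix also $\zeta\in C_c^\infty(\mathcal C)$ with $\int\zeta^2=1$ and a sequence
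$\varepsilon_i\to0$. For a function $f$ on $U$ let
$[f]_i(t,x)=f(t_*+\varepsilon_i^2t,x_*+\varepsilon_ix)$ on $\mathcal C$. For each $i$ we choose
$n=n(i)$ so large that, as $i\to\infty$,
\begin{itemize}
\item $h_i:=\tau_n/\varepsilon_i^2\to0$, and $\int_{\mathcal C}[f_n]_i$ stays bounded;
\item $\varepsilon_i^{-1}[v_n-v]_i$, $\varepsilon_i^{-1}[\rho_nv_n-\rho v]_i$, $[N_n-N]_i$ and
$[K_n-K]_i$ tend to zero in $L^q(\mathcal C)$;
\item $[\varphi_n]_i\to s_*$ in measure, and $\int\zeta^2[S_n]_i\to\widehat S(z)$.
\end{itemize}
Let $\langle\cdot\rangle$ be the mean over $\{|x|<1\}$ at fixed time, and define
\begin{align*}
u_i&=\varepsilon_i^{-1}\big([v_n]_i-\langle[v]_i\rangle\big)-\nabla v(z)\,x,\\
y_i&=\varepsilon_i^{-1}\big([\rho_nv_n]_i-\langle[\rho v]_i\rangle\big)-\nabla(\rho v)(z)\,x,
\qquad G_i=[S_n+N_n]_i-N(z).
\end{align*}
Then $\dv u_i=0$. Poincar\'e's inequality on each time slice and the Lebesgue point property
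give $u_i,y_i\to0$ in $L^q(\mathcal C)$. A field that depends on time only is a gradient, so
(iii) becomes
\[
\partial^{h_i}y_i=\dv G_i+\varepsilon_i[g_n]_i\quad\text{modulo gradients.}
\]
Since $[\nabla v_n]_i$ is bounded in $L^{\lp}(\mathcal C)$ and $q<\lp$,
\[
\nabla y_i-\rho_*\nabla u_i=([\rho_n]_i-\rho_*)[\nabla v_n]_i+[K_n]_i-K(z)\to0
\quad\text{in }L^q(\mathcal C).
\]

\medskip\noindent\emph{Removal of concentrations.}
Let $X_i=[Dv_n]_i=Du_i+X_*$. The exponents $p([\varphi_n]_i)$ tend to $p_*$ in measure. Hence
$\limsup_i\int_{\{|X_i|\le k\}}|X_i|^{p_*}$ is bounded independently of $k$. Consequently
$|X_i|^{p_*}1_{\{|X_i|\le k_i\}}$ is bounded in $L^1$ if $k_i\to\infty$ slowly enough. By the
biting lemma, a bounded sequence in $L^1(\mathcal C)$ has a subsequence that becomes uniformly
integrable once sets of measure tending to zero are removed. Along a subsequence we thus find
sets $\Sigma_i$ with $|\Sigma_i|\to0$ such that
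$\tilde X_i=X_i1_{\mathcal C\setminus\Sigma_i}$ has uniformly integrable $p_*$-th power. Put
\[
A_i=\tilde X_i-X_*,\qquad B_i=S(s_*,\tilde X_i).
\]
By \ref{A2}, $|B_i|^{p_*'}$ is uniformly integrable. The differences $A_i-Du_i$ and
$B_i-[S_n]_i$ tend to zero in measure. For the second one this uses the $L^{q_0}$ bound on
$X_i$ and the uniform continuity of $S$ on compact sets. Both differences are bounded in
$L^{q_0}$, so they tend to zero in $L^q$. All hypotheses of Lemma~\ref{lem:local} now hold,
and $\limsup_i\int\zeta^2A_i:B_i\le0$.

\medskip\noindent\emph{Monotonicity.}
For every symmetric matrix $X$ we have $\int\zeta^2(B_i-S(s_*,X)):(A_i+X_*-X)\ge0$. Here
$\int\zeta^2B_i\to\widehat S(z)$, and $\int\zeta^2A_i\to0$ because $u_i\to0$. In the limit,
\[
(\widehat S(z)-S(s_*,X)):(X_*-X)\ge0 .
\]
Taking $X=X_*-\eta X'$ with arbitrary symmetric $X'$ and letting $\eta\downarrow0$ gives
$\widehat S(z)=S(s_*,X_*)$.

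It remains to prove \eqref{lsc}. On $U_k=\{|Dv|\le k\}$ the functions $S(\varphi_n,Dv)$ are
bounded and converge in measure to $S(\varphi,Dv)$. So
$\int_{U_k}(S_n-S(\varphi_n,Dv)):(Dv_n-Dv)\ge0$ implies \eqref{lsc} with $U_k$ in place of
$U$. The integrands in \eqref{lsc} are nonnegative, and we may let $k\to\infty$.
\end{proof}

\section{Existence of a weak solution}\label{sec:limit}
For $t\in(t_k,t_{k+1}]$ we set
\[
(v_\tau,\mu_\tau,\varphi_\tau^+)=(v^{k+1},\mu^{k+1},\varphi^{k+1}),\qquad
(\varphi_\tau,\rho_\tau,m_\tau,j_\tau,R_\tau)=(\varphi^k,\rho^k,m^k,j^k,R^k),
\]
where $k=-1$ is included for $v_\tau$, $\varphi_\tau$ and $\rho_\tau$. Compactness of the
velocity follows from a standard argument, compare \cite{ADG}.

\begin{lemma}\label{lem:vel}
Let $\rho_\tau\to\rho$ in measure on $Q$. Let $v_\tau$ be bounded in $L^\infty(I;H)$ and
converge weakly to $v$ in $L^{\lp}(I;V_{\lp})$. Let $\partial^\tau(\rho_\tau v_\tau)$ be
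bounded in $L^q(I;Y^*)$ for some $q>1$. Then $v_\tau\to v$ in $L^s(Q)$ for all $s<\ell$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2$ onto $H$. The piecewise linear interpolant of
the values $P(\rho^{k-1}v^k)$ is bounded in $H$ and uniformly H\"older continuous in $Y^*$. Its
distance from $P(\rho_\tau v_\tau)$ in $Y^*$ tends to zero uniformly. By the Arzel\`a--Ascoli
theorem, $P(\rho_\tau v_\tau)(t)\rightharpoonup P(\rho v)(t)$ in $H$ for almost all $t$. The
embedding $V_{\lp}\subset H$ is compact. Hence $P(\rho_\tau v_\tau)\to P(\rho v)$ in
$L^{\lp'}(I;V_{\lp}^*)$ by dominated convergence. It follows that
$\int_Q\rho_\tau|v_\tau|^2\to\int_Q\rho|v|^2$, and so $\int_Q\rho_\tau|v_\tau-v|^2\to0$.
Finally, $v_\tau$ is bounded in $L^\ell(Q)$ by the Gagliardo--Nirenberg inequality.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4}. Then \eqref{m1}--\eqref{m6} has a weak solution on $(0,\infty)$
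such that for almost all $t$
\begin{multline}\label{ei}
\tfrac12(\rho v,v)(t)+\mathcal F(\varphi(t))
+\int_0^t\!\!\int_\Omega S(\varphi,Dv):Dv+m|\nabla\mu|^2\\
\le\tfrac12(\rho(\varphi_0)v_0,v_0)+\mathcal F(\varphi_0).
\end{multline}
Every sequence $\tau\to0$ has a subsequence along which $(v_\tau,\varphi_\tau,\nabla\mu_\tau)$
converges to such a solution in $L^2(Q)\times L^2(I;H^1)\times L^2(Q)$ for every $T$.
\end{theorem}

\begin{proof}
We pass to subsequences without relabelling, and diagonally in $T$.

\medskip\noindent\emph{Uniform bounds.}
By \eqref{e2}, \ref{A2} and the inequalities of Korn and Poincar\'e, the following are bounded:
\begin{gather*}
v_\tau\text{ in }L^\infty(I;H)\cap L^{\lp}(I;V_{\lp})\cap L^\ell(Q),\qquad
|Dv_\tau|^{p(\varphi_\tau)}+\tau|Dv_\tau|^r\text{ in }L^1(Q),\\
\varphi_\tau\text{ in }L^\infty(I;H^1),\qquad
\tau^{-1/2}(\varphi_\tau^+-\varphi_\tau)\text{ in }L^2(I;H^1),\qquad
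\nabla\mu_\tau,\ j_\tau\text{ in }L^2(Q).
\end{gather*}
In case (a), the choices $\Psi=\pm1$ in \eqref{s3} give
$\pm\bar\mu_\tau(1\mp\bar\varphi_0)\le C(1+\|\nabla\mu_\tau\|)$. In case (b), $\bar\mu_\tau$
is the mean of $F_+'(\varphi_\tau^+)+F_-'(\varphi_\tau)$ and is bounded. So $\mu_\tau$ is
bounded in $L^2(I;H^1)$ in both cases.

In case (b) we need one more estimate. Let
$\omega_\tau(t)=\|\varphi_\tau(t)\|_{W^{1,\infty}}+\|\varphi_\tau(t-\tau)\|_{W^{1,\infty}}$.
By \eqref{reg}, the choice of $\varphi^0$ and
$\|\psi\|_{W^{1,\infty}}\le C\|\psi\|_{H^1}^{1/4}\|\psi\|_{W^{2,6}}^{3/4}$, the function
$\omega_\tau$ is bounded in $L^{8/3}(I)$. By interpolation, $v_\tau$ is bounded in
$L^{16}(I;L^{2+\delta})$ for some $\delta\in(0,2/7)$. Thus $\omega_\tau v_\tau$ is bounded in
$L^{2+\delta}(Q)$. Moreover,
$|R_\tau|\le C\omega_\tau(|v_\tau|+|\nabla\mu_\tau|)(\cdot-\tau)$ for $t>\tau$, and
$R_\tau=0$ for $t\le\tau$.

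Consequently, in both cases $\varphi_\tau v_\tau$ is bounded in $L^{2+\delta}(Q)$ for some
$\delta>0$, and there is $q_1\in(1,q_0]$ such that
\begin{align*}
S_\tau&=S(\varphi_\tau,Dv_\tau),&
N_\tau&=\tau|Dv_\tau|^{r-2}Dv_\tau-v_\tau\otimes j_\tau,\\
g_\tau&=\tfrac12R_\tau v_\tau-\varphi_\tau\nabla\mu_\tau,&
K_\tau&=\rho'(\varphi_\tau)\,v_\tau\otimes\nabla\varphi_\tau
\end{align*}
are bounded in $L^{q_1}(Q)$. Note that
$K_\tau=\nabla(\rho_\tau v_\tau)-\rho_\tau\nabla v_\tau$. By \eqref{cons}, equation \eqref{s1}
reads
\begin{equation}\label{mom}
(\partial^\tau(\rho_\tau v_\tau),w)+(S_\tau+N_\tau,\nabla w)=(g_\tau,w),
\qquad w\in V_r,\ t>0 .
\end{equation}

\medskip\noindent\emph{Convergence of the phase field and the velocity.}
By \eqref{s2}, the piecewise linear interpolant of the $\varphi^k$ is bounded in
$H^1(I;(H^1)^*)\cap L^\infty(I;H^1)$. It therefore converges in $C(\overline I;L^2)$ to some
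$\varphi$, which is weakly continuous in $H^1$ and satisfies $\varphi(0)=\varphi_0$. Then
$\varphi_\tau,\varphi_\tau^+\to\varphi$ in $L^4(Q)$, and
$F_+(\varphi_\tau^+)\to F_+(\varphi)$ in $L^1(Q)$. With $\Psi=\varphi(t)$ in \eqref{s3} we get
\[
\int_Q|\nabla(\varphi_\tau^+-\varphi)|^2\le\int_Q\nabla\varphi\cdot\nabla(\varphi-\varphi_\tau^+)
+F_+(\varphi)-F_+(\varphi_\tau^+)
+(\mu_\tau-F_-'(\varphi_\tau))(\varphi_\tau^+-\varphi).
\]
The right side tends to zero, so $\varphi_\tau,\varphi_\tau^+\to\varphi$ in $L^2(I;H^1)$.
By \eqref{mom} and Lemma~\ref{lem:vel}, $v_\tau\to v$ in $L^s(Q)$ for $s<\ell$. In particular
$\varphi_\tau v_\tau\to\varphi v$ in $L^2(Q)$. With the weak limit $\mu$ of $\mu_\tau$ in
$L^2(I;H^1)$, we can pass to the limit in \eqref{s2}--\eqref{s3} and obtain
\eqref{w2}--\eqref{w3}.

\medskip\noindent\emph{Strong convergence of $\nabla\mu_\tau$.}
Let $h>0$. By \eqref{w3} and the concavity of $F_-$, for almost all $s$
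\[
\mathcal F(\varphi(s+h))-\mathcal F(\varphi(s))\ge
\big(\mu(s)-F_-'(\varphi(s))+F_-'(\varphi(s+h)),\varphi(s+h)-\varphi(s)\big).
\]
We divide by $h$, integrate over $(0,t)$ and let $h\to0$. On the right we use
$F_-'(\varphi)\in L^2(I;H^1)$. On the left we use
$\liminf_{s\to0}\mathcal F(\varphi(s))\ge\mathcal F(\varphi_0)$. For almost all $t$ this gives
\[
\mathcal F(\varphi(t))-\mathcal F(\varphi_0)\ge\int_0^t\langle\partial_t\varphi,\mu\rangle
=\int_0^t(\varphi v-m\nabla\mu,\nabla\mu).
\]
Summing \eqref{e1} and comparing, we find for almost all $t$
\[
\limsup_{\tau\to0}\int_0^t\|\sqrt{m_\tau}\nabla\mu_\tau\|^2
\le\mathcal F(\varphi_0)-\mathcal F(\varphi(t))+\int_0^t(\varphi v,\nabla\mu)
\le\int_0^t\|\sqrt m\nabla\mu\|^2 .
\]
Since $\sqrt{m_\tau}\nabla\mu_\tau\rightharpoonup\sqrt m\nabla\mu$ and $t>T$ is allowed,
$\nabla\mu_\tau\to\nabla\mu$ in $L^2(Q)$.

\medskip\noindent\emph{The momentum equation.}
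These strong convergences survive a time shift by $\tau$. Hence $j_\tau\to\rho v+J$ and
$R_\tau\to R$ in measure. Also
$\int_Q(\tau|Dv_\tau|^{r-1})^{r'}\le C\tau^{r'-1}\to0$. For $1<q<q_1$, Vitali's theorem gives
\[
N_\tau\to-v\otimes(\rho v+J),\qquad g_\tau\to\tfrac12Rv-\varphi\nabla\mu,\qquad
K_\tau\to\rho'(\varphi)\,v\otimes\nabla\varphi\qquad\text{in }L^q(Q).
\]
Theorem~\ref{thm:stress} with $U=Q$ yields $S_\tau\rightharpoonup S(\varphi,Dv)$. Summation by
parts in \eqref{mom} now gives \eqref{w1} in the limit. Inequality \eqref{ei} follows from
\eqref{e2} and from \eqref{lsc} with $U=(0,t)\times\Omega$. By \ref{A2} it implies
$|Dv|^{p(\varphi)}\in L^1(Q)$.
\end{proof}

\section{The sharp interface setting}\label{sec:sharp}
We now let $\Omega$ be the flat torus and $\Lambda=\{-1,1\}$, and we fix a surface tension
$\sigma>0$. The phase field equals $1$ in one fluid and $-1$ in the other. The first fluid
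initially occupies an open set $\Omega_0$ of finite perimeter with $0<|\Omega_0|<|\Omega|$ and
$|\partial\Omega_0|=0$. The following notion is that of \cite{Ab}, with variable density and
without a Young measure.

\begin{definition}\label{def:var}
A varifold solution consists of $v\in L^\infty(I;H)\cap L^{\lp}(I;V_{\lp})$, a measurable
$\varphi:Q\to\{-1,1\}$, and a weakly$^*$ measurable family of nonnegative measures
$\mathcal V_t$ on $\Omega\times\mathbb S^{d-1}$, given for all $T$, with these properties:
\begin{enumerate}[label=(\roman*)]
\item $\partial_t\varphi+\dv(\varphi v)=0$ weakly, with initial value
$\varphi_0=2\cdot1_{\Omega_0}-1$;
\item $\int\psi(x)\cdot n\,d\mathcal V_t(x,n)=\int_{\{\varphi(t)=1\}}\dv\psi$ for all smooth
$\psi$ and almost all $t$;
\item for all solenoidal $w\in C_c^\infty([0,\infty)\times\Omega)^d$,
\begin{multline*}
\int_0^\infty(\rho v,\partial_tw)+(\rho v\otimes v-S(\varphi,Dv),\nabla w)\,dt
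+(\rho(\varphi_0)v_0,w(0))\\
=\sigma\int_0^\infty\!\!\int(\mathrm{Id}-n\otimes n):\nabla w\,d\mathcal V_t\,dt;
\end{multline*}
\item for almost all $t$,
\[
\tfrac12(\rho v,v)(t)+\sigma\!\int\!d\mathcal V_t+\int_0^t(S(\varphi,Dv),Dv)
\le\tfrac12(\rho(\varphi_0)v_0,v_0)+\sigma\Per(\Omega_0).
\]
\end{enumerate}
\end{definition}

\noindent\textbf{Time stepping}\\
Let $\eta_\kappa$ be a standard mollifier of radius $\kappa$, and let $\tau=\kappa^{d+5}$.
Write $\varphi^k=2\cdot1_{\Omega^k}-1$, and start from $\Omega^{-1}=\Omega^0=\Omega_0$,
$v^0=v_0$, $j^0=0$. With the reduced boundary $\partial^*\Omega^k$ and its outer normal $n$ set
\[
\delta\!\Per^k(b)=\int_{\partial^*\Omega^k}(\mathrm{Id}-n\otimes n):\nabla b\,d\mathcal H^{d-1}.
\]
Find $v^{k+1}\in V_r$ such that
\begin{equation}\label{s4}
\mathcal I^k(v^{k+1},w)+(S^k(Dv^{k+1}),Dw)+\sigma\,\delta\!\Per^k(\eta_\kappa*w)=0,
\qquad w\in V_r .
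\end{equation}
A solution exists by the Browder--Minty theorem. Let $\mathcal X_s$ be the flow of
$b^{k+1}=\eta_\kappa*v^{k+1}$, and set
\[
\Omega^{k+1}=\mathcal X_\tau(\Omega^k),\qquad
j^{k+1}=\frac{b^{k+1}}\tau\int_0^\tau\rho^k\circ\mathcal X_{-s}\,ds .
\]
Then \eqref{mass} and hence \eqref{cons} hold with $R^k=0$.

\begin{theorem}\label{thm:sharp}
Assume \ref{A1} and \ref{A2} with $\lp>d$, and let $v_0\in H$. Then a varifold solution exists
on $(0,\infty)$. Moreover, there is a closed set $\Gamma\subset[0,\infty)\times\Omega$ whose
time slices are Lebesgue null sets, such that $\varphi$ is locally constant outside $\Gamma$.
\end{theorem}

\begin{proof}
\emph{Energy.}
Let $E^k=\frac12(\rho^{k-1}v^k,v^k)+\sigma\Per(\Omega^k)$, and suppose that $E^k\le E^0+1$. We
have $\|b^{k+1}\|_{C^2}\le C\kappa^{-2-d/2}\|v^{k+1}\|$. Testing \eqref{s4} with
$\tau v^{k+1}$ and using \eqref{kin} gives $\|v^{k+1}\|^2\le C(1+\kappa\|v^{k+1}\|)$. So
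$\|v^{k+1}\|\le C$ and $\tau\|b^{k+1}\|_{C^2}^2\le C\kappa$, with $C$ independent of $k$ and
$\kappa$. It follows that $\nabla\mathcal X_\tau=\mathrm{Id}+\tau\nabla b^{k+1}+O(\tau\kappa)$.
The flow preserves volume, so the transformation formula for the perimeter
\cite[Prop.~17.1]{Ma} gives
\[
\Per(\Omega^{k+1})=\int_{\partial^*\Omega^k}|(\nabla\mathcal X_\tau)^{-\top}n|\,d\mathcal H^{d-1}
\le\Per(\Omega^k)+\tau\,\delta\!\Per^k(b^{k+1})+C\tau\kappa .
\]
Together with the tested equation this yields
\begin{equation}\label{e3}
E^{k+1}+\tau(S^k(Dv^{k+1}),Dv^{k+1})\le E^k+C\tau\kappa .
\end{equation}
By induction, \eqref{e3} holds for all $t_k\le T$ once $\kappa$ is small. Thus $v_\tau$
satisfies the bounds in the proof of Theorem~\ref{thm:main}, and the perimeters are bounded.

\medskip\noindent\emph{The interface.}
Let $\mathcal Y(t,x)$ be the flow of $b_\tau=\eta_\kappa*v_\tau$ and
$\Omega_\tau(t)=\mathcal Y(t,\Omega_0)$, so that $\Omega_\tau(t_k)=\Omega^k$. We use the
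one-sided Lipschitz estimate for Sobolev flows that underlies \cite{CC}. Fix $d<s<\lp$, let
$\mathcal M$ be the spatial maximal operator, and regard all functions as periodic on $\R^d$.
Morrey's inequality gives
\[
|b_\tau(t,x)-b_\tau(t,y)|\le|x-y|\,f_\tau(t,x)\quad\text{for all }x,y,\qquad
f_\tau=C(\mathcal M|\nabla b_\tau|^s)^{1/s},
\]
and $f_\tau$ is bounded in $L^{\lp}(Q)$. Since $\mathcal Y$ preserves volume,
$L_\tau(x)=\int_0^Tf_\tau(t,\mathcal Y(t,x))\,dt$ is bounded in $L^{\lp}(\Omega)$. By
Gronwall's inequality, $|\mathcal Y(t,x)-\mathcal Y(t,y)|\ge e^{-L_\tau(x)}|x-y|$ for every
$y$. Hence
\[
\dist(\mathcal Y(t,x),\partial\Omega_\tau(t))\ge e^{-L_\tau(x)}\dist(x,\partial\Omega_0).
\]
Let $\theta_\tau(t,\cdot)$ be the signed distance to $\partial\Omega_\tau(t)$, positive in
$\Omega_\tau(t)$. Chebyshev's inequality gives, for $0<\varepsilon<1$ and $t\le T$,
\begin{equation}\label{thin}
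|\{|\theta_\tau(t)|<\varepsilon\}|\le|\{\dist(\cdot,\partial\Omega_0)<\sqrt\varepsilon\}|
+C|\log\varepsilon|^{-\lp}.
\end{equation}
The $\theta_\tau$ are $1$-Lipschitz in $x$. They are uniformly H\"older continuous in $t$,
because $b_\tau$ is bounded in $L^{\lp}(I;L^\infty)$. A subsequence converges locally
uniformly to some $\theta$. Put $\Gamma=\{\theta=0\}$. The right side of \eqref{thin} tends to
zero with $\varepsilon$, so the slices of $\Gamma$ are null sets. Define
$\varphi=\operatorname{sign}\theta$ outside $\Gamma$. On every compact set disjoint from
$\Gamma$, both $\varphi_\tau$ and $\operatorname{sign}\theta_\tau$ equal $\varphi$ for small
$\tau$.

\medskip\noindent\emph{The limit.}
As $Y\subset C^1$, the last term of \eqref{s4} is bounded in $L^\infty(I;Y^*)$. By
\eqref{cons} and Lemma~\ref{lem:vel}, a subsequence satisfies $v_\tau\to v$ in $L^s(Q)$ for
all $s<\ell$. Then $b_\tau\to v$ and $j_\tau\to\rho v$ in $L^2(Q)$. With $N_\tau$ as before,
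$N_\tau\to-\rho v\otimes v$ in $L^q(Q)$ for some $q\in(1,q_0)$.

Let $U$ be open with compact closure in $Q\setminus\Gamma$, where $\Omega$ is identified with
an open period cell. For small $\tau$ the density $\rho_\tau$ is locally constant on $U$, and
the last term of \eqref{s4} vanishes for test fields supported in $U$. So
Theorem~\ref{thm:stress} applies on $U$ with $K_n=0$ and $g_n=0$. Such sets exhaust $Q$ up to
a null set. Hence $S(\varphi_\tau,Dv_\tau)\rightharpoonup S(\varphi,Dv)$ in $L^{q_0}(Q)$, and
\eqref{lsc} holds on $(0,t)\times\Omega$ for every $t$.

For $t\in(t_k,t_{k+1}]$ let $\mathcal V^\tau_t$ be the image of
$\mathcal H^{d-1}|_{\partial^*\Omega^k}$ under $x\mapsto(x,n(x))$. Its mass is
$\Per(\Omega^k)$. A subsequence converges weakly$^*$, in the dual of
$L^1(I;C(\Omega\times\mathbb S^{d-1}))$, to a family $\mathcal V_t$. Property (i) is the limit
of the transport equation for $\operatorname{sign}\theta_\tau$, and (ii) is the limit of the
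divergence theorem on $\Omega^k$. Property (iii) follows from \eqref{s4} and \eqref{cons}.
Finally, we sum \eqref{e3}, integrate against a nonnegative function of $t$, and use
\eqref{lsc} and Fatou's lemma to obtain (iv).
\end{proof}

\section{Conclusion}
The Abels--Garcke--Gr\"un model with a power-law stress has global weak solutions in the whole
range $p>2d/(d+2)$ of \cite{DRW}, with no restriction on the ratio of the densities or on the
difference of the exponents. The symmetrized, lagged inertia of \cite{GHK} provides the
approximations, and Theorem~\ref{thm:stress} identifies the stress directly from the time
discrete equations. For exponents above $d$, the same tools remove the Young measure from the
sharp interface problem with surface tension.

Three questions are not settled here. For a degenerate mobility we lack the strong convergence
of the flux $J$. For a sharp interface with $\lp\le d$ we cannot show that the limit interface
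has zero volume. Lastly, Theorem~\ref{thm:sharp} does not assert that the mass of the varifold
equals the perimeter of the phases.

\end{document}
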